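\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Pinching Sequences, Legendrian Weaves, and the Legendre Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hughes's theorem that a filling of a Legendrian positive braid closure built from pinching cobordisms and Reidemeister III moves is Hamiltonian isotopic to a weave filling. The Legendre transform of the standard saddle is exactly the $D_4^-$ singularity, so that in suitable coordinates such a filling is already a weave. As a corollary, we recover the correspondence between pinching sequences and triangulations for $(2,n)$ torus links, and the number of their K\'alm\'an loop orbits.
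\end{abstract}

\maketitle

\section{Introduction}

Exact Lagrangian fillings of Legendrian positive braid closures are usually built in one of two ways. Ekholm, Honda and K\'alm\'an \cite{EHK} resolve the crossings of the Lagrangian projection one at a time. Casals and Zaslow \cite{CZ}, extending work of Treumann and Zaslow \cite{TZ}, use Legendrian weaves, which are branched covers of a disk encoded by colored graphs. Hughes \cite{H} showed that the second construction reproduces the first. The purpose of this note is to derive that result from a change of coordinates.

Let $\beta$ be a positive word in the Artin generators $\sigma_1,\dots,\sigma_{N-1}$, let $\Delta$ be the half twist, and let $\la(\beta)\subseteq\R^3$ be the Legendrian rainbow closure of $\beta$. The $(2,n)$ torus link $\la(\sigma_1^n)$ is also written $\la(A_{n-1})$. Hamiltonian isotopies are compactly supported.

\subsection{Comparison of the two constructions}

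\begin{theorem}[{Hughes \cite[Theorem 1.1]{H}}]\label{thm:main}
Every filling of $\la(\beta)$ built from pinching cobordisms and traces of Reidemeister III moves is Hamiltonian isotopic to a weave filling. This weave filling is unique up to Hamiltonian isotopy, and its class depends only on the sequence of moves.
\end{theorem}

Uniqueness refers to the filling, since different $N$-graphs can encode the same one. For $\la(A_{n-1})$ the graph is unique as well; see Corollary \ref{cor:A}.

The proof in \cite{H} perturbs the $D_4^-$ singularity to a generic front and slices it into Reidemeister moves and a handle attachment. It compares two such movies with the pinch by inspecting diagrams, and then reduces a general crossing to one of these two cases. Casals and Li \cite{CL} also prove that pinching sequences give weaves, within a larger comparison that includes conjugate surfaces.

Our proof leaves the singularity unperturbed. The standard saddle is the movie
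\[
\tau=u^2-x^2,\qquad y=2ux,\qquad z=\tfrac23u^3,
\]
with time $\tau$. The Legendre transform $(X,Y,Z)=(y,-x,z-xy)$ turns it into
\begin{equation}\label{eq:key}
\tau+iX=w^2,\qquad Z=\tfrac23\Re w^3,\qquad\text{where } w=u+ix,
\end{equation}
and this is the definition of the $D_4^-$ front. All remaining steps of a pinching sequence can be taken to be linear interpolations between $N$-tuples of functions of $X$. The filling is then a branched cover with one $D_4^-$ point per pinch, that is, a weave. All crossings are treated alike, and no isotopy between local models is needed. The only other ingredient is that a pinching sequence determines its filling. This is normally built into the notation, and we prove it in Lemma \ref{lem:choices} by Moser's trick.

Several ideas are borrowed. Turning a crossing before pinching it appears in \cite{H} and \cite{GSW}; identity \eqref{eq:key} says that a quarter turn accounts for the entire difference between the two local models. Lemma \ref{lem:long}(1) is Ng's resolution procedure \cite{Ng}. Letting a half twist supply the second crossing at a trivalent vertex is the geometric form of the rule for opening a crossing in \cite{CGGS}.

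\subsection{Torus links and the K\'alm\'an loop}

For $\sigma\in S_n$, let $L_\sigma$ be the filling of $\la(A_{n-1})$ that pinches the crossings in the order $\sigma(1),\dots,\sigma(n)$. For a triangulation $\T$ of the $(n+2)$-gon, let $L_\T$ be the weave filling that \cite{TZ} attaches to the dual tree. Number the vertices of the polygon cyclically, and let $\T_\sigma$ be the triangulation obtained by cutting off the vertices $\sigma(1),\dots,\sigma(n)$ in turn. On $312$-avoiding permutations this is Regev's bijection \cite{R}. Write $C_n$ for the $n$th Catalan number, with $C_k=0$ if $k$ is not an integer.

\begin{corollary}[\cite{H}]\label{cor:A}
The filling $L_\sigma$ is Hamiltonian isotopic to $L_\T$ if and only if $\T=\T_\sigma$. The number of orbits of the K\'alm\'an loop \cite{K} on the Hamiltonian isotopy classes of these fillings is
\[
\frac{C_n}{n+2}+\frac{C_{n/2}}{2}+\frac{2C_{(n-1)/3}}{3}.
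\]
\end{corollary}

\subsection*{Organization} Section \ref{sec:prelim} sets up the two constructions in coordinates. Section \ref{sec:proof} proves Theorem \ref{thm:main} and then deduces Corollary \ref{cor:A}.

\section{Preliminaries on movies, pinches and weaves}\label{sec:prelim}

Put $\alpha=dz-y\,dx$ and $s=e^t$. A \emph{filling} of a link $\la$ is a surface embedded in $\R_t\times\R^3$, compact below each level of $t$ and a cylinder over $\la$ for $t\gg0$, on which $s\alpha$ has a primitive vanishing for $t\gg0$. A smooth family of fillings that is constant for $t\gg0$ is induced by a Hamiltonian isotopy \cite[Theorem 3.6.7]{Oh}.

\subsection{Movies and their traces}

A \emph{movie} is a Legendrian surface in $(\R^3\times T^*\R,\ \alpha-\eta\,d\tau)$ whose slices do not depend on $\tau$ for large $|\tau|$. Every Legendrian isotopy defines one. For $\eps>0$, the \emph{trace} of a movie (see \cite{EHK}) is its image under
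\[
(x,y,z,\tau,\eta)\longmapsto(t,x,y,z)=(\tau/\eps,\ x,\ y,\ z+\eps\eta).
\]
The form $s\alpha$ pulls back to $d(\eps s\eta)$. The kernel $\partial_\eta-\eps\partial_z$ of this map is transverse to the contact structure, so the trace is an exact Lagrangian immersion. If all slices are embedded links, compactness shows that it is embedded for small $\eps$.

Let $h(x,\tau)$ have $0$ as a regular value and satisfy $h_\tau\ge0$. The fronts $z=\pm\frac23h^{3/2}$ form the movie
\begin{equation}\label{eq:h}
u^2=h(x,\tau),\qquad y=uh_x,\qquad z=\tfrac23u^3,\qquad \eta=uh_\tau .
\end{equation}
Its trace is embedded for every $\eps$, because $z+\eps\eta$ increases with $u$ at fixed $(x,\tau)$.

A \emph{minimum} occurs when a nondegenerate maximum of $h(\cdot,\tau)$ crosses $0$ with nonzero speed. The \emph{saddle} is the movie \eqref{eq:h} with
\[
h=x^2+\chi(x)\rho(\tau).
\]
Here $\chi\ge0$ is even, supported in $(-1,1)$, and equal to $1$ near $0$. The function $\rho$ is nondecreasing, equal to $\tau$ near $0$, constant for large $|\tau|$, and so small that $h_{xx}>0$. As $\tau$ decreases through $0$, the two strands of the front meet and split into two cusps, and the crossing in the Lagrangian projection is resolved.

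A \emph{chart} is an embedding of an open subset of $\R^3$ into $\R^3$ that pulls $\alpha$ back to a positive constant multiple of $\alpha$. Charts cover embeddings of the $(x,y)$-plane, carry movies to movies, and commute with taking traces.

\subsection{Pinching sequence fillings}

As usual, $\la(\beta)$ is identified with its Ng resolution \cite{Ng}. The Lagrangian projection then has one crossing for each letter of $\beta$, with the descending strand on top, and a small loop at each right cusp. The following is the construction of \cite{EHK}.

\begin{definition}
A \emph{pinching sequence filling} of $\la(\beta)$ is the trace, for small $\eps$, of a movie that starts at $\la(\beta)$ and, as $\tau$ decreases, is made of the following pieces.
\begin{enumerate}
\item \emph{Planar isotopies}: Legendrian isotopies that move the Lagrangian projection by an isotopy of the plane.
\item \emph{Pinches}: copies of the saddle, each placed in a chart whose projection contains one crossing of the braid and no other strand. A pinch deletes a letter.
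\item \emph{Reidemeister III moves}: Legendrian isotopies in which the Lagrangian projection undergoes the generic triple point move of a braid relation. This is the Ng resolution of the front move.
\item Minima, which remove the $N$ unknots once the word is empty.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:choices}
Two pinching sequence fillings of $\la(\beta)$ with the same sequence of moves are Hamiltonian isotopic.
\end{lemma}

\begin{proof}
Parametrize the fillings by $(\gamma_0,z_0)$ and $(\gamma_1,z_1)$, where $\gamma_i$ is the $(s,x,y)$-component. Between moves, both projections evolve by planar isotopies. At corresponding moves they have the same germ, up to a diffeomorphism respecting the levels of $s$. At a saddle or minimum this germ is $(\tau,x,y)=(u^2\mp x^2,x,\pm2ux)$, by the Morse lemma. At a triple point it consists of three coordinate planes, with time equal to the sum of the coordinates. Working down from the top by isotopy extension, we may therefore assume that
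\[
\gamma_1=\Phi\circ\gamma_0,\qquad \Phi(s,x,y)=(A(s),\varphi_s(x,y)),
\]
where $\Phi$ is a diffeomorphism equal to the identity for large $s$ and the $\varphi_s$ have support in a fixed compact set. Corresponding crossings have the same strand on top, so $z_0$ and $z_1$ order each fiber of $\gamma_0$ in the same way. Also, $d\gamma_0$ has a kernel only at saddles and minima. There it is spanned by $\partial_u$, on which $dz_0$ and $dz_1$ are both positive.

We have $s\alpha=d(sz)-\theta_0$, where $\theta_0=z\,ds+\mu$ and $\mu=sy\,dx$. The lift $\widetilde\Phi=(\Phi,z/A'(s))$ pulls $\theta_0$ back to $\theta_1=z\,ds+\Phi^*\mu$. For $0\le c\le1$ put
\[
\theta_c=(1-c)\theta_0+c\theta_1,\qquad j_c=\big(\gamma_0,\ (1-c)z_0+cA'(s)z_1\big).
\]
Then $j_0$ and $\widetilde\Phi\circ j_1$ are our two fillings, and each $j_c$ is an embedding by the previous paragraph. The form $j_c^*\theta_c=(1-c)j_0^*\theta_0+c\,j_1^*\theta_1$ is exact, with a primitive independent of $c$ for large $s$. Finally, $d\theta_c$ is symplectic, because $d\mu$ and $\Phi^*d\mu$ restrict to area forms of the same sign on each plane $s=\text{const}$.

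Define $V_c$ by $\iota_{V_c}d\theta_c=\theta_0-\theta_1$. This vector field is tangent to the levels of $s$, independent of $z$, and linear in $(x,y)$ outside a compact set. So it has a flow $\psi_c$, and $\psi_c^*\theta_c-\theta_0$ has a primitive vanishing for large $s$. Hence $\psi_c^{-1}\circ j_c$ is a family of fillings. It joins the first filling to the image of the second under the exact symplectomorphism $\Theta=\psi_1^{-1}\widetilde\Phi^{-1}$, which is the identity for large $s$. Conjugating $\Theta$ by translations in $t$ pushes its support below the second filling. This gives a family of fillings from that image to the second filling itself.
\end{proof}

\subsection{Legendrian weaves}\label{sub:weaves}

A \emph{weave} \cite{CZ} is a Legendrian surface in $J^1\R^2$ that is a branched cover of $\R^2$ and whose front has only transverse double curves, transverse triple points, and $D_4^-$ points. The $D_4^-$ germ is $w\mapsto(w^2,\frac23\Re w^3)\in\C\times\R$. The singular set of the front projects to the $N$-graph of the weave.

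Let $D$ be the standard disk filling of the standard unknot $U$. Choose coordinates $(X,Y,Z)\in J^1S^1$ near $U$ with $\alpha=dZ-Y\,dX$. Weinstein's theorem identifies a neighborhood of $D$ with a neighborhood of the zero section in $T^*\R^2$. We can arrange that, for $t\gg0$, the point $(t,X,Y,Z)$ is the covector $sY\,dX+Z\,ds$ at the point with polar coordinates $(X,s)$. Consider a weave near the zero section that has no Reeb chords and whose sheets have the form $s\,g(X)$ for large $s$. Its Lagrangian projection is a filling of the satellite of $U$ with pattern the boundary braid. These are the \emph{weave fillings}.

\begin{lemma}\label{lem:generic}
Let $W\subseteq J^1\R^2$ be a Legendrian surface with such an end and with embedded Lagrangian projection. Suppose that $W\to\R^2$ is proper, and is a local diffeomorphism except at finitely many $D_4^-$ points. Then a small perturbation of $W$ is a weave without Reeb chords.
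\end{lemma}

\begin{proof}
Away from the $D_4^-$ points, $W$ consists of the $1$-jets of locally defined functions. Their differentials are pairwise distinct, so any two sheets of the front meet transversally. Add small generic functions to the sheets, away from their own branch points. This moves the other sheets off the $D_4^-$ points, makes the triple points transverse, removes quadruple points, and puts the projected double curves in general position. Embeddedness is an open condition.
\end{proof}

If the boundary front is not generic, the perturbation moves the link by an arbitrarily small isotopy, which we suppress.

\section{Pinching sequence fillings as weaves}\label{sec:proof}

We start with the local statement, which extends \eqref{eq:key} to the whole saddle.

\begin{proposition}\label{prop:legendre}
The map $(X,Y,Z)=(y,-x,z-xy)$ is a chart. In these coordinates the saddle has a $D_4^-$ point at the origin, and $(X,\tau)$ are local coordinates at all of its other points. For $\tau\ne0$, the slice consists of the $1$-jets of two functions $\pm F_\tau:\R\to\R$. Moreover:
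\begin{enumerate}
\item for $\tau>0$, we have $F_\tau''<0$, $F_\tau'(0)=0$ and $F_\tau(0)>0$;
\item for $\tau<0$, we have $F'_\tau>0$;
\item over $|X|\ge2$, every slice is given by $Y=\pm\sqrt{|X|/2}$ and $Z=\frac23XY$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $dZ-Y\,dX=\alpha$, and \eqref{eq:h} becomes
\[
X=uh_x,\qquad Y=-x,\qquad Z=\tfrac23u^3-xuh_x .
\]
Near the origin $h=x^2+\tau$, which gives \eqref{eq:key}. The vector field $2u\,\partial_x+h_x\,\partial_u$ is tangent to the slices, and the derivative of $X$ along it is
\[
2u^2h_{xx}+h_x^2 .
\]
This is positive except where $u=h_x=0$, that is, at the origin. So $(X,\tau)$ are local coordinates elsewhere.

For $\tau\ne0$, the slice consists of two arcs, and $X$ runs monotonically through $\R$ along each. The involution $(x,u)\mapsto(-x,-u)$ exchanges the arcs and negates $Y$ and $Z$. If $\tau>0$, let $F_\tau$ describe the arc $u>0$; if $\tau<0$, let it describe the arc $x<0$. Then (1) and (2) follow from $F'_\tau=-x$ and $F_\tau(0)=\frac23u^3$. For $|x|\ge1$ we have $u=\pm x$ and $X=2ux$, which gives (3).
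\end{proof}

\subsection{Long braids}

A \emph{long braid} is a collection of functions $f_1,\dots,f_N:\R\to\R$ with disjoint $1$-jets that agree with $X,2X,\dots,NX$, in some order, near each end of $\R$. It \emph{displays} $\beta$ if the graphs of the slopes $f'_a$ cross transversally, one crossing at a time, spelling $\beta$ from left to right, and at each crossing the descending strand has the larger value of $f$. We say that functions \emph{diverge} at a point if their slopes there are distinct and their values are in the same strict order as their slopes. They \emph{converge} if the two orders are opposite.

\begin{lemma}\label{lem:long}\leavevmode
\begin{enumerate}
\item Suppose that $N$ functions on $[-3,3]$ with disjoint $1$-jets converge at $-3$ and diverge at $3$. For any words $\beta_1,\beta_2$, they extend to a long braid that displays $\beta_1$ over $X<-3$ and $\beta_2$ over $X>3$.
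\item Two long braids displaying the same word are joined by a path of long braids displaying that word.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the symmetry $X\mapsto-X$, it suffices to extend to the right. For a letter $\sigma_i$, exchange the $i$th and $(i+1)$st slopes over an interval so short that the values keep their order. Then hold the slopes constant until the functions diverge again. After the last letter, move the slopes to their required values without letting them cross. Finally, cut off the constant terms so slowly that the slopes remain distinct.

(2) Reparametrize $X$ by a compactly supported isotopy so that the crossings of the two long braids occur at the same places, and label the strands by their order near $-\infty$. Now interpolate linearly. The remaining conditions prescribe the signs of $f'_a-f'_b$, and the signs of $f_a-f_b$ and $f''_a-f''_b$ at the crossings, so they are convex.
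\end{proof}

Apply (1) to the lines $X,\dots,NX$, with $\beta_1$ empty and $\beta_2=\beta$. We call the result the \emph{standard} long braid of $\beta$. Its front reads $\Delta\beta$: the lines form a half twist at $X=0$, and each exchange of slopes is followed by one crossing of the same two strands.

\subsection{Proof of Theorem \ref{thm:main}}

Let $L$ be a pinching sequence filling of $\la(\beta)$. We realize its moves by long braids, close these up with disks, and observe that the result is a weave.

\medskip\noindent\emph{Step 1: The moves.}
Consider a pinch $\beta_1\sigma_i\beta_2\to\beta_1\beta_2$. Over $|X|\le3$, take the saddle in the coordinates of Proposition \ref{prop:legendre}; it satisfies $|Y|<2$ there. Add $N-2$ fixed lines through the origin with distinct slopes, $i-1$ of them less than $-2$ and the others greater than $2$. By Proposition \ref{prop:legendre}(3), near $X=\pm3$ the $N$ strands are independent of $\tau$, and their values of $Z/X$ are ordered like their slopes. So they converge at $-3$ and diverge at $3$. Extend them by Lemma \ref{lem:long}(1), independently of $\tau$. By Proposition \ref{prop:legendre}(1) and (2), this is a pinch from a long braid displaying $\beta_1\sigma_i\beta_2$ to one displaying $\beta_1\beta_2$.

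For a Reidemeister III move, follow the proof of Lemma \ref{lem:long}(1), but at the relevant place reverse three consecutive slopes through a single triple point. Adding a small multiple of a bump function with nonzero slope there to the middle strand resolves the triple point. The two signs of the multiple give the two sides of the braid relation. Distant letters are commuted in the same way, starting from two simultaneous exchanges.

Join consecutive moves by the paths of Lemma \ref{lem:long}(2), which are planar isotopies. We obtain a movie $M$ from the standard long braid of $\beta$ to the lines $X,\dots,NX$ with the same pinches and Reidemeister III moves as $L$. \emph{The functions $(X,\tau)$ are local coordinates on $M$, except at one $D_4^-$ point for each pinch.}

\medskip\noindent\emph{Step 2: The disks.}
Fix a concave function $q$ with $q(x)=-|x|$ for $|x|\ge1$ and a nondegenerate maximum at $0$. Let $m(\tau)$ fall from a large constant to $0$, with $m'<0$ in between. For small $r\ge0$ and $3\le p\le3^N$, the trace of \eqref{eq:h} with
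\[
h=r+p+q(x-p)-m(\tau)
\]
is a standard disk $D_{r,p}$ filling a standard unknot $U_{r,p}$. For small $b>0$ and $p_1\le\dots\le p_N$, the disks $D_{ab,p_a}$, $1\le a\le N$, are disjoint. Indeed, their functions $h$ increase strictly with $a$, and $z+\eps\eta=\frac23u^3-\eps m'u$ increases with $u$. Their boundaries form the rainbow closure of the empty word.

If $p_a=3^a$, then $h_x=1$ on the $(a+1)$st disk wherever the $a$th is present, while $|h_x|\le1$ everywhere. So in each slice the Lagrangian projection of the $a$th unknot is a figure eight inside the left lobe of the next one. This is the Ng resolution of the unlink, followed by planar isotopies and $N$ minima. Sliding all the $p_a$ to $3$ undoes the resolution of the right cusps and moves nothing over $x\le2$.

Over $x\le2$, the unknot $U_{r,p}$ has $x=u^2-r$ and $y=u$. In the chart
\begin{equation}\label{eq:cusp}
(X,Y,Z)=\big(y,\ y^2-x,\ z-xy+\tfrac13y^3\big),
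\end{equation}
this part of $U_{r,p}$ is the $1$-jet of the line $Z=rX$, with the left cusp at $X=0$. Rescale $M$ by the chart $(X,Y,Z)\mapsto(X/K,bY,bZ/K)$, with $K$ large and $b$ small. Its strands then stay close to $Y=Z=0$ over $|X|\le1$ and agree with the lines $Z=abX$ near $X=\pm1$. We can therefore glue $M$ into the link $\bigcup_aU_{ab,p_a}$. The top slice has the letters of $\beta$ inserted in the upper strands by Ng's procedure, so it is $\la(\beta)$.

Stack the trace of this movie on top of the disks. For $p_a=3^a$, we obtain a pinching sequence filling with the same moves as $L$. By Lemma \ref{lem:choices}, it is Hamiltonian isotopic to $L$. Undo the resolution of the right cusps by sliding the $p_a$ to $3$, and call the result $L'$.

\medskip\noindent\emph{Step 3: The weave.}
In Subsection \ref{sub:weaves}, take $D=D_{0,3}$ and $U=U_{0,3}$, with coordinates near $U$ that extend \eqref{eq:cusp} from $|X|\le1$. Place the trace of $M$ in the region $t\gg0$. For small $b$, all of $L'$ lies in the Weinstein neighborhood of $D$.

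The disks $D_{ab,3}$ are $C^1$-close to $D$, so they are the graphs of differentials of functions $G_a$. We normalize these so that $G_a=s\,g_a(X)$ on the end, where $U_{ab,3}$ is the $1$-jet of $g_a$. On the trace of $M$, where $\tau=\eps\log s$ up to a constant, we have
\[
sY\,dX+(Z+\eps\eta)\,ds=d(sZ).
\]
So this part of $L'$ lifts to a Legendrian surface whose front is the front of $M$ multiplied by $s$, and the lift matches the sheets $G_a$ below it. By Step 1, the resulting Legendrian lift of $L'$ is a local diffeomorphism onto $\R^2$ away from its $D_4^-$ points. Since $L'$ is embedded, Lemma \ref{lem:generic} shows that it is Hamiltonian isotopic to a weave filling.

The boundary of the weave is the expected one. Over $|X|\le1$ it reads $\Delta\beta$. Elsewhere $g_a=ab\,u+O(b^2)$ in the $C^1$-norm, since the front of $U_{r,3}$ moves with vertical speed $u$ as $r$ varies. The only other zero of $u$ on $U$ is a simple one at the right cusp, so each pair of strands crosses exactly once more. The boundary braid is thus $\Delta\beta\Delta$, as in \cite{H}.

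Any two weave fillings isotopic to $L$ are isotopic to each other, and their class depends only on the moves by Lemma \ref{lem:choices}. \qed

\subsection{Fillings of $\la(A_{n-1})$}

\begin{proof}[Proof of Corollary \ref{cor:A}]
In a long braid displaying $\sigma_1^n$, the difference $f_2-f_1$ has $n$ critical points, each a positive local maximum of $|f_2-f_1|$. So it has $n+1$ zeros, which alternate with the critical points. Together with the crossing at the right cusp, these zeros cut the boundary circle into $n+2$ arcs. We regard the arcs as the vertices of a polygon, with the $k$th crossing of the Lagrangian projection lying in the arc $k$.

By Proposition \ref{prop:legendre}, pinching this crossing merges the two adjacent zeros at a trivalent vertex. Dually, it cuts the vertex $k$ off the polygon. After the last pinch, the two remaining edges are joined by the zero set of $G_2-G_1$. This set is a single arc, since $G_2-G_1$ has no critical points. Hence the weave constructed above has the tree dual to $\T_\sigma$ as its $2$-graph, and $L_\sigma$ is Hamiltonian isotopic to $L_{\T_\sigma}$.

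Pan \cite[Theorem 1.1]{Pan} proved that $C_n$ of the fillings $L_\sigma$ are pairwise non-isotopic. There are only $C_n$ triangulations, so $\T\mapsto L_\T$ is a bijection onto the classes of the $L_\sigma$.

The K\'alm\'an loop carries one crossing around the link. It thereby moves each crossing of the pattern $\sigma_1^{n+2}$ to the place of its neighbor, so it acts on $L_\T$ by rotating $\T$ through one step. A nontrivial rotation that fixes $\T$ preserves the diagonal or triangle containing the center, and so has order $2$ or $3$. The half turn fixes $\frac{n+2}2C_{n/2}$ triangulations: choose a diameter and triangulate one side. Each of the two rotations of order $3$ fixes $\frac{n+2}3C_{(n-1)/3}$: choose the central triangle and triangulate one of the three remaining pieces. Burnside's lemma gives the formula.
\end{proof}

\begin{remark}
The polynomial identity that accompanies this count in \cite[Theorem 1.2]{H} is a single determinant. Let $B(z)=\left(\begin{smallmatrix}0&1\\1&z\end{smallmatrix}\right)$, let $\Delta_{i,j}$ be the $(2,2)$ entry of $B(z_i)\cdots B(z_{j-2})$, and let $\vartheta$ be the substitution $z_1\mapsto-\Delta_{2,n+2}$, $z_i\mapsto z_{i-1}$ for $i>1$. For $2<k<n+2$, the matrix $B(z_1)\cdots B(z_{k-1})$ sends $e_1$ to $(\Delta_{2,k},\Delta_{1,k})$ and sends $B(z_k)\cdots B(z_n)e_2$ to $(\Delta_{2,n+2},\Delta_{1,n+2})$. Hence
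\[
\Delta_{2,k}\Delta_{1,n+2}-\Delta_{1,k}\Delta_{2,n+2}=(-1)^{k-1}\Delta_{k,n+2}.
\]
Applying $\vartheta$ to $\Delta_{1,k+1}=z_1\Delta_{2,k+1}+\Delta_{3,k+1}$ now gives
\[
\vartheta(\Delta_{1,k+1})+(-1)^{k}\Delta_{k,n+2}=-\Delta_{2,k}(\Delta_{1,n+2}-1).
\]
The arXiv version of \cite{H} has $(-1)^{n-1}$ in place of $(-1)^k$; the case $n=k=3$ shows that the latter sign is the correct one. \hfill$\Box$
\end{remark}

\end{document}
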